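\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}

\title{Excluding a graph with one crossing as an induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wagner and Hall described the graphs with no $K_{3,3}$ minor, and Robertson and Seymour extended the description to every excluded minor that can be drawn with one crossing. We prove analogues for induced minors. Let $X_k$ be the $(k\times k)$-grid with two more vertices that are adjacent to each other and are joined to the two pairs of opposite corners, so that $X_2=K_{3,3}$. In a graph with no $X_k$ induced minor, every bramble is hit by a bounded number of balls of bounded radius, or lives in a planar torso to which the rest of the graph is attached along sets of at most three vertices. The induced minors of the graphs $X_k$ are the only graphs whose exclusion has this effect.

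If a complete bipartite graph is excluded as well, the graph has a tree-decomposition whose adhesion sets are covered by a bounded number of balls of bounded radius, and whose torsos are planar outside a bounded number of such balls. In particular, this gives a structure theorem for the graphs with no $K_{3,3}$ induced minor. Layered wheels show that the decomposition theorem fails if balls are replaced by sets of bounded independence number.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. An \emph{induced minor} of $G$ is a graph obtained from $G$ by vertex deletions and edge contractions. If edge deletions are allowed too, we get a \emph{minor}. Throughout the paper, \emph{$H$-free} means having no induced minor isomorphic to $H$. A set of vertices is \emph{$c$-small} if it is contained in the union of at most $c$ balls of radius $c$ of $G$.

Chudnovsky, Hatzel, Korhonen, Trotignon and Wiederrecht~\cite{source} asked what the theory of graph minors becomes for induced minors, when separators are measured by their independence number. They showed that the obvious form of the grid theorem is already false. The layered wheels of~\cite{ST} have large girth and arbitrarily large complete minors, but contain neither $K_{3,4}$ nor the $(5\times5)$-grid as an induced minor. Their proof rests on a description of the $K_{3,3}$ induced minors of certain graphs, and they end with several questions about $K_{3,3}$-free graphs.

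It is now known that excluding a grid and a complete bipartite graph makes the tree-independence number subpolynomial~\cite{IX}, but not polylogarithmic~\cite{counter}. To get constant bounds, it is natural to measure a separator by the number of balls that cover it. Gartland and Lokshtanov conjectured that excluding a planar graph yields balanced separators made of a bounded number of balls of radius one, see~\cite{remains}. This holds for bounded degree~\cite{Kor}. If a complete bipartite graph is also excluded, polylogarithmically many balls of logarithmic radius are enough~\cite{coarse}. Much less is known when the excluded graph is not planar. There is a separator theorem~\cite{KL}, and the asymptotic dimension is bounded~\cite{HIMW,Had}. The graphs need not be region intersection graphs over a proper minor-closed class~\cite{BH}, and they may contain arbitrarily large complete minors even at bounded degree~\cite{KL}.

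For minors, the first non-planar cases are classical. A graph with no $K_{3,3}$ minor is a clique-sum of planar graphs and copies of $K_5$~\cite{Wag,Hall}. If $H$ can be drawn with one crossing, a graph with no $H$ minor is a clique-sum of planar graphs and graphs of bounded treewidth, along cliques of size at most three~\cite{RS93}. We prove counterparts of these theorems for induced minors, with no assumption on degrees or cliques.

\subsection*{Grids with one crossing}

For $k\ge2$, the graph $X_k$ is obtained from the $(k\times k)$-grid by adding two adjacent vertices. One of them is joined to two opposite corners of the grid, and the other to the two remaining corners. So $X_2=K_{3,3}$. Every planar graph is an induced minor of some $X_k$, and so is $K_5$.

Two sets of vertices \emph{touch} if they intersect or an edge joins them. A \emph{bramble} is a family of nonempty connected sets that pairwise touch, and a set \emph{hits} it if it meets all its members. The \emph{torso} of a set $Y\subseteq V(G)$ is obtained from $G[Y]$ by turning the neighborhood of each component of $G-Y$ into a clique.

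\begin{theorem}\label{th:local}
For every $k\ge 2$ there is an integer $c$ such that, for every $X_k$-free graph $G$ and every bramble $\B$ of $G$, one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item A $c$-small set hits $\B$.
\item There is a set $Y\subseteq V(G)$ with a planar torso, such that every component of $G-Y$ has at most three neighbors and contains no member of $\B$.
\end{enumerate}
\end{theorem}

Outcome~(ii) is an exact statement about $G$: nothing is contracted and no vertex is set aside. The theorem applies to the $H$-free graphs whenever $H$ is an induced minor of some $X_k$, and it is false for every other $H$, see Lemma~\ref{l:sharp}.

\subsection*{Complete bipartite graphs}

In a tree-decomposition, an \emph{adhesion set} is the intersection of two adjacent bags. The \emph{torso of a bag} is the graph that it induces, with the adhesion sets to the adjacent bags turned into cliques.

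\begin{theorem}\label{th:global}
For all $k\ge2$ and $t\ge1$ there is an integer $c$ such that every $X_k$-free and $K_{t,t}$-free graph has a tree-decomposition in which every adhesion set is $c$-small, and the torso of every bag becomes planar after the deletion of a $c$-small set.
\end{theorem}

The case $k=2$, $t=3$ is the following.

\begin{corollary}
There is an integer $c$ such that every graph with no $K_{3,3}$ induced minor has a tree-decomposition with $c$-small adhesion sets, whose torsos are planar outside $c$-small sets.
\end{corollary}

In Theorem~\ref{th:global}, the $c$-small sets cannot be replaced by sets of bounded independence number. In a triangle-free graph such sets have bounded size, so the decomposition would exclude a complete minor. But layered wheels are triangle-free, $X_5$-free and $K_{4,4}$-free~\cite{source}, and have arbitrarily large complete minors.

The proof of Theorem~\ref{th:global} also gives a case of the conjecture that excluding an induced minor makes a graph quasi-isometric to one that excludes a minor. The question goes back to Georgakopoulos and Papasoglu~\cite{GP}, and its version for fat minors has a negative answer~\cite{AD}.

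\begin{theorem}\label{th:qi}
For all $k\ge2$ and $t\ge1$ there is an integer $c$ such that every $X_k$-free and $K_{t,t}$-free graph is quasi-isometric, with multiplicative and additive constants at most $c$, to a graph with no $K_c$ minor.
\end{theorem}

We do not obtain a structure theorem for all $K_{t,t}$-free graphs when $t\ge4$, see Section~\ref{sec:open}.

\subsection*{Outline of the proof}

Suppose that no small set hits $\B$. We first certify this by a number of paths that does not depend on the radius of the balls. We then reroute the paths, moving each by a bounded distance, until the graph that they induce has linear growth at a large scale. Such a graph has a quotient all of whose minors are \emph{induced} minors of $G$. This yields large induced cylindrical grids attached to $\B$. Passing to a sparse subgraph induced by few paths is also the strategy of~\cite{coarse}, where the paths are sampled from a linear program at the price of logarithmic factors.

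Next, any crossing at one end of the cylinder combines with a clean grid at the other end to form $X_k$. This gives two overlapping planar drawings, which we glue. The argument breaks down if some vertex has neighbors all along the cylinder. We rule out such a vertex by taking a second cylinder that avoids its neighborhood.

\subsection*{Outline of the paper}

Section~\ref{sec:tools} lists the known results that we use. Section~\ref{sec:cyl} builds the cylinders and Section~\ref{sec:planar} the planar torsos. Theorem~\ref{th:local} is proved in Section~\ref{sec:local}, and Theorems~\ref{th:global} and~\ref{th:qi} in Section~\ref{sec:global}. Section~\ref{sec:open} contains open questions.

\subsection*{Notation}

We identify a set of vertices with the subgraph that it induces. The \emph{neighbors} of a set $A$ are the vertices outside $A$ that are adjacent to a vertex of $A$. They form the set $N(A)$, and $N[x]=N(\{x\})\cup\{x\}$. Of two disjoint sets, one \emph{sees} the other if an edge joins them, and otherwise they are \emph{anticomplete}. Paths need not be induced.

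A \emph{model} of $H$ is a family of disjoint nonempty connected \emph{branch sets}, one for each vertex of $H$, such that the sets of adjacent vertices see each other. It is \emph{induced} if the sets of non-adjacent vertices are anticomplete. If $\PP$ is a partition of $V(G)$ into connected parts, $G/\PP$ is obtained by contracting each part.

\section{Tools}\label{sec:tools}

The first theorem says that $H$-free graphs have bounded asymptotic dimension.

\begin{theorem}[see \cite{HIMW,Had}]\label{th:dim}
For every graph $H$ there is $d$ such that for every $r$ there is $D$ with the following property. The vertex set of every $H$-free graph can be partitioned into $U_0,\dots,U_d$ so that, in any sequence of vertices of one $U_i$ whose consecutive terms are at distance at most $r$, all terms are at distance at most $D$ from each other.
\end{theorem}

We use the grid theorem in its form for tangles, stated here for brambles.

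\begin{theorem}[see \cite{RST}]\label{th:grid}
For every $g\ge4$ there is $s\ge4$ with the following property. If no set of fewer than $s$ vertices hits a bramble $\B$ of $G$, then $G$ has a model of the $(g\times g)$-grid such that, for every set $X$ of at most three vertices, the component of $G-X$ that contains a member of $\B$ contains all branch sets of some row.
\end{theorem}

\begin{theorem}[see \cite{Sey,Tho}]\label{th:2p}
Let $a_1,a_2,a_3,a_4$ be distinct vertices of $G$. If there are no two disjoint paths from $a_1$ to $a_3$ and from $a_2$ to $a_4$, then there is a set $Y\supseteq\{a_1,a_2,a_3,a_4\}$ with a planar torso, such that every component of $G-Y$ has at most three neighbors.
\end{theorem}

A \emph{bridge} of a cycle $C$ is a chord of $C$, or a component of $G-C$ with its edges to $C$. Two bridges \emph{overlap} if they have three common attachments on $C$, or if two attachments of one alternate on $C$ with two attachments of the other.

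\begin{theorem}[see \cite{AP}]\label{th:bridges}
A connected graph with a cycle $C$ is planar if and only if the union of $C$ with each bridge is planar, and the bridges can be colored with two colors so that overlapping bridges get different colors.
\end{theorem}

\begin{lemma}\label{l:torso}
If $A$ is connected and meets $Y$, then $A\cap Y$ is connected in the torso of $Y$. If all branch sets of a model of $H$ meet $Y$, their intersections with $Y$ form a model of $H$ in the torso.
\end{lemma}

\begin{proof}
The successive vertices of $Y$ on a path of $G$ are adjacent in the torso. This gives the first statement. For the second, apply the first to each branch set and to the union of any two that see each other.
\end{proof}

The next lemma is a form of a classical trick of Ostrand~\cite{Ost}. What matters is that $N$ does not depend on $R$.

\begin{lemma}\label{l:cover}
For all $H$ and $s$ there is $N$ such that for every $R$ there is $D$ with the following property. Every $H$-free graph $G$ has sets of vertices $V_1,\dots,V_N$ such that any $s$ balls of radius $R$ are contained in a common $V_j$, and any two vertices in the same component of some $G[V_j]$ are at distance at most $D$ in $G$.
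\end{lemma}

\begin{proof}
Let $d$ be given by Theorem~\ref{th:dim}, and set $N=s(d+1)+1$ and $L=N(2R+1)$. Take $U_0,\dots,U_d$ for $r=2L$, with bound $D'$. Let $V_j$ consist of the vertices $v$ such that $\dist(v,U_i)\ne j(2R+1)$ for all $i$.

On a ball of radius $R$, the function $\dist(\cdot,U_i)$ takes at most one value that is a multiple of $2R+1$. So the ball is contained in all but at most $d+1$ of the sets $V_j$, and the first property follows.

A component $K$ of $G[V_j]$ meets some $U_i$. Since $K$ is connected, all its vertices are at distance less than $j(2R+1)\le L$ from $U_i$. Map each of them to a nearest vertex of $U_i$. Adjacent vertices have images at distance at most $2L$, so $D=D'+2L$ works.
\end{proof}

\section{Induced cylinders}\label{sec:cyl}

We start with the paths that certify a bramble. The set $T$ below is independent in several tangle matroids~\cite{RS91} at the same time.

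\begin{lemma}\label{l:paths}
For all $H$ and $s\ge4$ there is $M$ such that for every $R$ there is $c$ with the following property. Let $\B$ be a bramble of an $H$-free graph $G$ that is hit by no $c$-small set. Then there are a set $T$ of $3s+3$ vertices, and a family $\mathcal Q$ of at most $M$ paths that covers $T$, such that:
\begin{enumerate}[label=(\alph*)]
\item every set that has at most three neighbors and contains a member of $\B$ contains more than half of $T$;
\item for any disjoint $A,A'\subseteq T$ of size $s+1$ and any $s$ balls of radius $R$, some path of $\mathcal Q$ joins $A$ to $A'$ and avoids the balls.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=3s+3$. Take $N$, $D$ and $V_1,\dots,V_N$ from Lemma~\ref{l:cover}, and set $M=N4^n(s+1)$ and $c=\max(D,(N+2)n)$. Let $\PP_j$ be the partition of $V(G)$ into the components of $G[V_j]$ and singletons. Any $c$ parts, taken from any of these partitions, are avoided by a member of $\B$. We often use the following remark: if a set $K$ contains a member of $\B$, then it contains every member that avoids $N(K)$.

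Call $K$ \emph{$j$-large} if it is a union of parts of $\PP_j$ and contains a member of $\B$. Let $\partial_j(K)$ be the number of parts of $\PP_j$ outside $K$ that see $K$. This is the size of a neighborhood in $G/\PP_j$, so it is submodular. For $i=0,\dots,n$ we build a set $T_i$ of $i$ vertices such that, for all $j$, every $j$-large set $K$ disjoint from $T_i$ satisfies $\partial_j(K)\ge i$.

Start with $T_0=\emptyset$, and suppose that $T_i$ is built, with $i<n$. Call a $j$-large set \emph{tight} if it is disjoint from $T_i$ and $\partial_j\le i$. The union of the parts of $\PP_j$ that avoid $T_i$ is tight. If $K$ and $K'$ are tight, then $K\cap K'$ is $j$-large by the remark, and $\partial_j(K\cup K')\ge i$. So $K\cap K'$ is tight by submodularity. Hence there is a least tight set $K_j$. By the remark, a member of $\B$ lies in all of $K_1,\dots,K_N$. Add one of its vertices to $T_i$ to obtain $T_{i+1}$. Every tight set contains this vertex, so $T_{i+1}$ is as required.

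Let $T=T_n$. Let $X$ be a set of $x\le n$ parts of $\PP_j$, and let $K$ be the component of $G-\bigcup X$ that contains a member of $\B$. Removing from $K$ the parts that meet $T$ leaves a $j$-large set with $\partial_j\le x+|K\cap T|$. Therefore
\begin{equation}\label{eq:T}
|K\cap T|\ge n-x.
\end{equation}
In particular, the vertices of $T$ lie in distinct parts of $\PP_j$.

For~(a), let $C$ be the given set and let $X$ consist of the parts of $\PP_1$ that meet $N(C)$. Then $K\subseteq C$, and~\eqref{eq:T} applies.

For~(b), fix $j$, $A$ and $A'$. By~\eqref{eq:T}, no $s$ parts of $\PP_j$ separate $A$ from $A'$. By Menger's theorem in $G/\PP_j$, there are $s+1$ paths of $G$ from $A$ to $A'$ such that no part of $\PP_j$ meets two of them. Let $\mathcal Q$ consist of these paths, for all $j$, $A$ and $A'$. Given $s$ balls of radius $R$, choose $V_j$ containing them all. Each ball lies in one part of $\PP_j$, so one of the $s+1$ paths avoids every ball.
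\end{proof}

The union of these paths may still have vertices of very large degree. The next lemma removes them. It holds in every graph.

\begin{lemma}\label{l:straight}
Let $Q_1,\dots,Q_M$ be paths in a graph $G$ and let $r\ge1$ be an integer. There are paths $P_1,\dots,P_M$ such that $P_i$ has the same ends as $Q_i$, every vertex of $P_i$ is at distance at most $6rM$ from $Q_i$, and every ball of radius $r$ of the graph $G[P_1\cup\dots\cup P_M]$ has at most $100Mr$ vertices.
\end{lemma}

\begin{proof}
We add the paths one at a time, and each step moves each path by at most $6r$. Suppose that $P_1,\dots,P_{i-1}$ are defined, and that their union $U$ induces a graph whose balls of radius $r$ have at most $100Mr$ vertices.

Consider the vertices at distance at most $6r$ from $Q_i$ in $G[U\cup Q_i]$. Let $P_i$ be a shortest path between the ends of $Q_i$ that uses only these vertices. From now on, distances and balls $B(\cdot,\cdot)$ are taken in $F=G[U\cup P_i]$. Call the vertices of $P_i\setminus U$ \emph{new}. They lie on $Q_i$. So, by the choice of $P_i$, a vertex of $P_i$ at distance $\rho\le 6r$ from a new vertex $z$ is at distance $\rho$ from $z$ along $P_i$.

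Let $Z$ be a maximal set of new vertices at pairwise distance more than $r$. For $z\in Z$, the ball $B(z,3r)$ contains at most $6r+1$ vertices of $P_i$, and $B(z,6r)$ contains at most $12$ vertices of $Z$.

Now modify each $P_j$ with $j<i$ separately. Walk along $P_j$. Whenever the current vertex lies in $B(z,3r)$ for some $z\in Z$ not yet used for $P_j$, choose one such $z$ and jump to the last vertex of $P_j$ in $B(z,3r)$. Make the jump along a path of length at most $6r$ inside this ball, possibly of length zero, which we call the \emph{link} of $z$. Then $z$ is used, and we go on from the vertex reached. Replace $P_j$ by a path with the same ends inside the resulting walk.

Every vertex of the walk that lies in $B(z,3r)$ belongs to a link. Indeed, if we reach such a vertex on $P_j$, then either $z$ is unused and a link starts there, or $z$ is used and its link ends there. Only the links of the at most $12$ vertices of $Z\cap B(z,6r)$ meet $B(z,3r)$. So the new $P_j$ has at most $12(6r+1)\le100r$ vertices in $B(z,3r)$.

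The new paths $P_1,\dots,P_i$ induce a subgraph of $F$. Consider a ball of radius $r$ of this subgraph. If it contains no new vertex, it is contained in a ball of radius $r$ of $G[U]$. Otherwise it is contained in $B(z,3r)$ for some $z\in Z$. In both cases it has at most $100Mr$ vertices.
\end{proof}

In the next proof we use Voronoi cells with random shifts~\cite{MPX} together with the local lemma, as was done for graphs of polynomial growth in~\cite{KLee}. Linear growth lets us avoid all places where three cells meet.

\begin{lemma}\label{l:voronoi}
For every integer $a\ge1$ there is an integer $r$ with the following property. Let $F$ be a graph whose balls of radius $r$ have at most $ar$ vertices. Then $V(F)$ has a partition $\PP$ into connected parts of diameter at most $r$ such that:
\begin{enumerate}[label=(\alph*)]
\item for every vertex $v$, at most two parts meet $N[v]$;
\item if $J$ has no isolated vertex and $(B_h)_{h\in V(J)}$ is a model of $J$ in $F/\PP$, then $F$ has an induced model $(B'_h)_{h\in V(J)}$ of $J$ with $B'_h\subseteq\bigcup B_h$.
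\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=10^6a^3$ and $r=10\ell$. Choose a maximal set of \emph{centers} at pairwise distance more than $2\ell$. At most $10a$ centers lie within distance $4\ell$ of any vertex $v$. Indeed, if there are at least two, the balls of radius $\ell$ around them are disjoint, have at least $\ell$ vertices each, and lie within distance $r$ of $v$.

Give each center $z$ an independent uniform shift $\delta_z\in\{1,\dots,\ell\}$. Set $\varphi_z(v)=\dist(v,z)+\delta_z$ and $\varphi(v)=\min_z\varphi_z(v)\le3\ell$. Call $z$ \emph{active} at $v$ if $\varphi_z(v)\le\varphi(v)+2$. Such a center is within distance $4\ell$ of $v$.

For a vertex $v$ and three centers within distance $4\ell$ of it, consider the event that their three values at $v$ differ pairwise by at most $2$. Its probability is at most $25/\ell^2$. Each center is involved in at most $10a\ell\cdot(10a)^2$ events. So each event shares a center with at most $3000a^3\ell$ events, itself included. Since $e\cdot25\ell^{-2}\cdot3000a^3\ell<1$, the Lov\'asz local lemma gives shifts for which at most two centers are active at each vertex.

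Assign each $v$ to a center $z$ with $\varphi_z(v)=\varphi(v)$, breaking ties by a fixed order. This defines $\PP$. Along a shortest path from $v$ to its center $z$, the function $\varphi_z$ drops by one at each step, and no other $\varphi_y$ drops faster. So the path stays in the part of $v$, and a center that is active at a vertex of the path is active at $v$. In particular, the parts are connected and have diameter at most $6\ell$.

If $u\in N[v]$ is assigned to $z$, then $\varphi_z(v)\le\varphi(u)+1\le\varphi(v)+2$, so $z$ is active at $v$. This proves~(a).

For~(b), select in $F/\PP$ the edges of a spanning tree of each $B_h$, and one edge between $B_h$ and $B_{h'}$ for each edge $hh'$ of $J$. For each selected edge $PP'$, take an edge $vv'$ of $F$ with $v\in P$ and $v'\in P'$, and shortest paths from $v$ and $v'$ to their centers. The centers of $P$ and $P'$ are active at $v$ and at $v'$, so no other center is active on these two paths. Hence all neighbors of the two paths lie in $P\cup P'$. Let $B'_h$ be the union of the chosen paths that lie in parts of $B_h$. It is connected, and it sees $B'_{h'}$ exactly when a selected edge joins $B_h$ to $B_{h'}$.
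\end{proof}

An \emph{$m$-cylinder} $W$ is an induced model of the Cartesian product of a path and a cycle, each on $m$ vertices. Its branch sets are called \emph{cells}, and are indexed by pairs $(i,j)$ with $1\le i\le m$ and $j\in\mathbb Z_m$. The union of the cells with a given $i$ is \emph{ring} $i$, and the union of the cells with a given $j$ is \emph{spoke} $j$. We also write $W$ for the union of all cells.

\begin{lemma}\label{l:cyl}
For all $H$ and $m\ge10$ there is $c$ with the following property. Let $\B$ be a bramble of an $H$-free graph $G$ that is hit by no $c$-small set. Then there are an induced subgraph $G'$, a set $T\subseteq V(G')$, and for each $x\in V(G)$ an $m$-cylinder $W_x$ in $G'$, such that:
\begin{enumerate}[label=(\alph*)]
\item every set that has at most three neighbors in $G$ and contains a member of $\B$ contains more than half of $T$;
\item $W_x$ avoids $N[x]$, and no vertex of $G'$ has neighbors in three rings of $W_x$;
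\item for every set $X$ of at most three vertices of $G$, some component of $G'-X$ contains more than half of $T$ and all rings of $W_x$ that avoid $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product of a path and a cycle on $m$ vertices is planar, so it is a minor of the $(g\times g)$-grid for some $g\ge4$. Take $s$ from Theorem~\ref{th:grid}, then $M$ from Lemma~\ref{l:paths}, then $r$ from Lemma~\ref{l:voronoi} with $a=100M$. Set $R=6rM+r+1$, and take $c$, $T$ and $\mathcal Q$ from Lemma~\ref{l:paths}. This gives~(a). Apply Lemma~\ref{l:straight} to $\mathcal Q$, and let $G'$ be the graph induced by the new paths. It contains $T$, because every vertex of $T$ is an end of a path of $\mathcal Q$ by construction. Let $\PP$ be the partition of $G'$ given by Lemma~\ref{l:voronoi}.

Fix $x$, and let $\Gamma$ be obtained from $G'/\PP$ by deleting the parts that meet $N[x]$. The connected sets of $\Gamma$ whose parts contain more than half of $T$ form a bramble $\B'$. We claim that no $s-1$ parts hit it. These parts and the deleted ones are covered by $s$ balls of radius $r+1$ of $G$. So, by Lemma~\ref{l:paths}(b) and the choice of $R$, any two disjoint sets of $s+1$ vertices of $T$ are joined by a path of $G'$ that avoids all these parts. Group the vertices of $T$ by the components that remain once these parts are removed from $G'$, each removed vertex of $T$ forming its own group. If no group had more than half of $T$, the groups could be split into two classes with at least $|T|/3=s+1$ vertices each, a contradiction. This proves the claim.

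Take in $\Gamma$ the grid model given by Theorem~\ref{th:grid} for $\B'$. It yields a model of the product of a path and a cycle, and Lemma~\ref{l:voronoi}(b) turns this model into an $m$-cylinder $W_x$. Property~(b) follows from the definition of $\Gamma$ and Lemma~\ref{l:voronoi}(a).

For~(c), delete from $\Gamma$ the at most three parts that meet $X$. Some component $K$ contains more than half of $T$ and a row of the grid model. It then contains all intact rows and columns, and these cover all but at most nine vertices of the grid. Some ring is built from intact grid vertices only. It uses at least ten of them, so it lies in $\bigcup K$, which is a connected subset of $G'-X$. A spoke that avoids $X$ joins this ring to all other rings that avoid $X$.
\end{proof}

\section{Planar torsos}\label{sec:planar}

Fix $k\ge2$ and let $m=5k+40$. A vertex outside an $m$-cylinder $W$ is \emph{wide} for $W$ if it sees at least one out of any $k+8$ consecutive rings. A \emph{flap} is a nonempty connected set that has at most three neighbors and contains no ring. A ring that meets a flap contains a neighbor of it, so a flap meets at most three rings.

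\begin{lemma}\label{l:flat}
Let $W$ be an $m$-cylinder in an $X_k$-free graph $G$. If no vertex is wide for $W$, then there is a set $Y$ with a planar torso such that every component of $G-Y$ is a flap.
\end{lemma}

\begin{proof}
The components of $G$ that avoid $W$ are flaps, so we may assume that $G$ is connected. We picture ring $1$ at the top. Let $\kappa=k+4$. A \emph{block} $S$ consists of the cells on $\kappa$ consecutive rings and $\kappa$ consecutive spokes. To obtain $G_S$, delete from $G$ the non-corner cells of $S$ and all their neighbors outside the four corner cells. Then contract each corner cell into a \emph{terminal}.

\medskip\noindent\textbf{Claim 1.} \emph{No two disjoint paths of $G_S$ join the two pairs of opposite terminals.}

Suppose that such paths exist, and expand the terminals back into cells. Index the cells of $S$ by $\{1,\dots,\kappa\}^2$. The cells with both indices in $\{3,\dots,k+2\}$ form an induced model of the $(k\times k)$-grid, anticomplete to both paths. Add the cells $(1,2)$, $(2,2)$ and $(2,3)$ to the path through $(1,1)$, and add their mirror images at the other three corners. Also add $(1,3),\dots,(1,k+2)$ to the path through $(1,1)$. We obtain two disjoint connected sets that see each other. Each sees two opposite corners of the $(k\times k)$-grid and no other cell of it. This is an induced model of $X_k$, a contradiction.

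\medskip\noindent\textbf{Claim 2.} \emph{No component of $G-W$ sees two rings $i$ and $i'$ with $i'\ge i+2$.}

Otherwise, let $J$ be a minimal connected set of $G-W$ that sees two such rings. If $|J|\ge2$, then $J$ is the union of two connected proper subsets, so it sees at most four rings. If $|J|=1$, its vertex is not wide. In both cases $J$ sees none of some $\kappa+4$ consecutive rings, say $a-2,\dots,a'+2$, where $a'=a+\kappa-1$. Reversing the rings if needed, we may assume $i<a-2$. Number the spokes so that $J$ sees the cell $(i',1)$. Let $S$ be the block on rings $a,\dots,a'$ and spokes $1,\dots,\kappa$.

Suppose that $i'>a'+2$. The first path goes from $(a,1)$ up spoke $1$ to ring $i$. It continues through ring $i$, $J$ and ring $i'$, and goes up spoke $\kappa$ to $(a',\kappa)$. The second path goes from $(a,\kappa)$ along ring $a$ to spoke $\kappa+2$, down to ring $a'$, and along this ring through the spokes $\kappa+3,\dots,m$ to $(a',1)$.

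Suppose that $i'<a-2$. The first path goes from $(a,1)$ up to $(i',1)$, through $J$ and ring $i$ to spoke $\kappa+2$, down to ring $a'$, and through $(a',\kappa+1)$ to $(a',\kappa)$. The second path goes from $(a,\kappa)$ up to ring $i+1$, along this ring through the spokes $\kappa-1,\dots,0,-1$, down spoke $-1$ to ring $a'$, and through $(a',0)$ to $(a',1)$.

In both cases the two paths are disjoint and lie in $G_S$, contrary to Claim~1. This proves Claim~2.

\medskip
Give \emph{level} $i$ to the vertices of ring $i$, and to the vertices of each component of $G-W$ for which $i$ is the first ring that it sees. Any interval of levels is connected. By Claim~2, the levels of adjacent vertices differ by at most one, and a connected set that meets levels $i-1$ and $i$ meets ring $i$. So a flap lies within four consecutive levels.

Choose $Y$ minimal such that every component of $G-Y$ is a flap, and let $F$ be its torso. Then
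\begin{equation}\label{eq:min}
\text{every flap $C$ with $N(C)\subseteq Y$ is disjoint from $Y$,}
\end{equation}
for otherwise $Y\setminus C$ would be a smaller choice. Let $f=k+18$. Let $U$ be the set of vertices of $Y$ that lie in the first $f$ rings or in components of $G-W$ that see them, that is, in levels at most $f$. Define $U'$ in the same way from the last $f$ rings. A connected set that meets four rings meets $Y$. So $U$ and $U'$ are nonempty, and they are connected in $F$ by Lemma~\ref{l:torso}. We write $F/U$ for $F$ with $U$ contracted.

\medskip\noindent\textbf{Claim 3.} \emph{The graphs $F/U$ and $F/U'$ are planar.}

By symmetry it is enough to treat $F/U$. Let $S$ be a block on rings $1,\dots,\kappa$ and spokes $1,\dots,\kappa$. Let $b=\kappa+2$, so that $f=b+12$. The graph $G_S$ contains all levels from $b$ on, and the vertices of level more than $b$ have the same neighbors in $G_S$ as in $G$.

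Obtain $Y_1$ from $V(G_S)$ by removing the components of $G-Y$ that lie in levels more than $b$. Then $Y_1$ and $Y$ agree on all levels from $b+4$ on. Each removed component has at most three neighbors, so two disjoint paths cannot both use an edge of the clique on its neighborhood. Hence Claim~1 also holds for the torso of $Y_1$ in $G_S$. Apply Theorem~\ref{th:2p} to this torso. We get a set $Y_2\subseteq Y_1$ containing the terminals, such that the torso $F_2$ of $Y_2$ in $G_S$ is planar and every component of $G_S-Y_2$ has at most three neighbors.

Let $C$ be a component of $G_S-Y_2$ with a vertex of level at least $b+8$. For each $i\ge b$, there are four disjoint paths in $G_S$ from the terminals to ring $i$, running down the spokes $-1$, $1$, $\kappa$ and $\kappa+2$. So $C$ contains no ring $i\ge b$, and it meets at most three of them. It follows that $C$ lies in levels at least $b+5$, and is a flap of $G$. Its neighbors belong to $Y_1$ and have level at least $b+4$, so they belong to $Y$. By~\eqref{eq:min}, $C$ avoids $Y$. Therefore $Y_2$ and $Y$ agree on all levels from $b+8$ on.

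Let $U_2$ be the set of vertices of $Y_2$ in levels $b,\dots,f$. It is connected in $F_2$. An edge of $F$ with an end outside $U$ is an edge of $G$, or comes from a path through a flap. In both cases all vertices involved have level at least $f-4=b+8$, so it is an edge of $F_2$. Hence $F/U$ is isomorphic to a subgraph of the planar graph $F_2/U_2$. This proves Claim~3.

\medskip
Split the rings $f+1,\dots,m-f$ into three sectors, each made of consecutive spokes. Each sector meets at least four rings. By Lemma~\ref{l:torso}, the intersections $A_1,A_2,A_3$ of the sectors with $Y$ are connected in $F$, see each other, and see both $U$ and $U'$. Let $C$ be a cycle of $F$ made of a path in each $A_i$ and three edges between these paths.

Draw $F$ with $U$ and $U'$ contracted in the plane, which is possible by Claim~3. In each $A_i$, contract a spanning tree that contains the path of $C$. This turns $C$ into a triangle, and changes neither the side of $C$ that contains $U$ nor the side that contains $U'$. Now $U$ and $U'$ are both adjacent to all three vertices of the triangle, so they are on different sides. Therefore $U$ and $U'$ lie in different components of $F-C$.

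Contracting $U$ changes only the bridge of $C$ that contains $U$, and changes no attachments. The same holds for $U'$ and another bridge. By Claim~3, each bridge forms a planar graph with $C$, and the bridges have a coloring as in Theorem~\ref{th:bridges}. So $F$ is planar.
\end{proof}

\section{Proof of Theorem~\ref{th:local}}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $m=5k+40$, and take $c$ from Lemma~\ref{l:cyl} with $H=X_k$. Suppose that~(i) fails, and let $G'$, $T$ and the cylinders $W_x$ be given by that lemma. Let $W$ be any one of these cylinders.

We claim that no vertex is wide for $W$. Suppose that $x$ is, and let $Z$ be the set of vertices that are wide for $W_x$. A wide vertex sees at least five rings, so $Z$ avoids $V(G')\cup\{x\}$ by Lemma~\ref{l:cyl}(b). Apply Lemma~\ref{l:flat} to $W_x$ in $G-Z$. We get a set $Y'$ whose torso in $G-Z$ is planar.

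Let $C$ be a component of $G-Z-Y'$, and let $X$ be the set of its at most three neighbors in $G-Z$. By Lemma~\ref{l:cyl}(c), all rings of $W$ and of $W_x$ that avoid $X$ lie in the same component of $G'-X$, namely the one with more than half of $T$. Since $C$ contains no ring of $W_x$, it contains no ring of $W$, and so meets at most three of them. Hence every connected set of $G-Z$ that meets four rings of $W$ meets $Y'$.

Consider the following five sets: the first $k+8$ rings of $W$ together with $x$, the last $k+8$ rings, and three sectors that partition the remaining rings. Since $x$ is wide, they form a model of $K_5$ in $G-Z$. Each meets four rings of $W$. By Lemma~\ref{l:torso}, the planar torso of $Y'$ has a $K_5$ minor. This contradiction proves the claim.

We may now apply Lemma~\ref{l:flat} to $W$ in $G$, and obtain a set $Y$ with a planar torso. Let $C$ be a component of $G-Y$. It has at most three neighbors. If it contained a member of $\B$, it would contain more than half of $T$ by Lemma~\ref{l:cyl}(a). It would then meet, and hence contain, the component given by Lemma~\ref{l:cyl}(c) for $X=N(C)$. So it would contain a ring, which a flap does not. Hence~(ii) holds.
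\end{proof}

\begin{lemma}\label{l:sharp}
If $H$ is not an induced minor of any $X_k$, then for every $c$ some $H$-free graph has a bramble for which both outcomes of Theorem~\ref{th:local} fail.
\end{lemma}

\begin{proof}
Take $X_k$ with $k$ large, and let $\B$ consist of the unions of a row and a column of the grid. The degrees are at most four, so $c$-small sets have bounded size and~(i) fails. Suppose that $Y$ satisfies~(ii). A component of $X_k-Y$ meets no row or column that avoids its neighbors, so it has at most nine grid vertices. Split the boundary cycle of the grid into four long arcs, each containing one corner, and add the two extra vertices to two consecutive arcs that they see. With the interior of the grid, this is a model of $K_5$ whose branch sets all meet $Y$. By Lemma~\ref{l:torso}, the torso is not planar.
\end{proof}

\section{Proof of Theorems~\ref{th:global} and~\ref{th:qi}}\label{sec:global}

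The usual way of building a tree-decomposition from separators does not work for balls, because a new separator can cut through many old balls. This difficulty is studied in~\cite{Abr}, and it was overcome in~\cite{CCK} for balanced separators in $K_{t,t}$-free graphs of bounded clique number. Our argument needs no bound on cliques.

\begin{proof}[Proof of Theorem~\ref{th:global}]
We may assume that $G$ is connected. Let $c_0$ be given by Theorem~\ref{th:local}. Apply Lemma~\ref{l:cover} with $H=X_k$, $s=1$ and $R=c_0$, and call the components of the graphs $G[V_j]$ \emph{clusters}. Every ball of radius $c_0$ lies in a cluster, and every cluster lies in a ball of radius $D$. Set
\[
h=c_0+3,\qquad p=th,\qquad q=Nt+tp .
\]

Let $\A$ be a set of at most $q$ clusters, and let $C$ be a set of vertices disjoint from them. Let $\nu_\A(C)$ be the largest number of disjoint and pairwise anticomplete connected subsets of $C$ that each see at least $q-p$ clusters of $\A$. Then
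\begin{equation}\label{eq:nu}
\nu_\A(C)<t .
\end{equation}
Indeed, $t$ such subsets see at least $q-tp=Nt$ common clusters. Some $t$ of these clusters are components of the same $G[V_j]$, and we obtain an induced model of $K_{t,t}$.

A \emph{state} is a triple $(C,\A,\E)$. Here $C$ is a nonempty connected set, $\A$ and $\E$ are sets of clusters that avoid $C$ and together cover $N(C)$, and
\[
|\A|\le q,\qquad |\E|+h\,\nu_\A(C)\le p .
\]
We build the tree from the root down, starting from the state $(V(G),\emptyset,\emptyset)$. A state $(C,\A,\E)$ creates a node whose bag contains $N(C)$, and passes states with smaller sets $C$ to its descendants.

\medskip\noindent\textbf{Case 1:} $\nu_\A(C)=0$.

Then $C$ sees fewer than $q-p$ clusters of $\A$. Choose a cluster $Z$ that meets $C$. Let $\A'$ consist of $Z$, the clusters of $\E$, and the clusters of $\A$ that $C$ sees, so $|\A'|\le q$. Create a node with bag $N(C)\cup(Z\cap C)$. For each component $C'$ of $C\setminus Z$, give it a child with state $(C',\A',\emptyset)$. This is a state by~\eqref{eq:nu}.

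\medskip\noindent\textbf{Case 2:} $\nu_\A(C)\ge1$.

The connected sets $B\subseteq C$ with $\nu_\A(B)=\nu_\A(C)$ form a bramble of $G[C]$, since two of them that do not touch would give $\nu_\A(C)\ge2\nu_\A(C)$. Apply Theorem~\ref{th:local} to it.

Under outcome~(i), the bramble is hit by the union $Z$ of at most $c_0$ clusters that meet $C$. Create a node with bag $N(C)\cup(Z\cap C)$. Each component $C'$ of $C\setminus Z$ satisfies $\nu_\A(C')<\nu_\A(C)$. So we get a state for a child by adding these clusters to $\E$.

Under outcome~(ii), create a node with bag $N(C)\cup Y$. The set $Y$ is nonempty because $C$ belongs to the bramble. For each component $K$ of $C\setminus Y$, choose a cluster containing each of the at most three neighbors of $K$ in $Y$, and let $Z_K$ be the union of these clusters. Create a child with bag $N(K)\cup(Z_K\cap K)$. Each component $C'$ of $K\setminus Z_K$ satisfies $\nu_\A(C')<\nu_\A(C)$. So we get a state for a child of this child by adding the chosen clusters to $\E$.

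\medskip
By induction on $|C|$, the bags created from a state form a tree-decomposition of $G[C\cup N(C)]$ whose root bag contains $N(C)$. Every adhesion set has the form $N(C')$ or $N(K)$. These sets, and all bags other than the bags $N(C)\cup Y$, are covered by at most $q+p+h$ clusters. If we delete $N(C)$ from the torso of a bag $N(C)\cup Y$, we are left with the torso of $Y$ in $G[C]$, which is planar. So $c=\max(D,q+p+h)$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:qi}]
We may assume that $G$ is connected, and we use the construction above. Give each node a \emph{list}. It contains the clusters of the state from which the node was created, and the clusters chosen at the node. At a node with bag $N(C)\cup Y$ it also contains the vertices of $Y$, and at the child for $K$ it also contains the vertices of $N(K)\cap Y$.

The vertices of $G^*$ are the entries of the lists, where equal entries at adjacent nodes are identified. Two vertices of $G^*$ are adjacent if they occur in a common list and touch in $G$. The lists form a tree-decomposition of $G^*$ whose torsos are planar after deleting at most $c'=q+p+h+3$ vertices. So $G^*$ has no $K_{c'+5}$ minor.

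Each vertex $v$ of $G$ first appears in a bag either in a set $Y$ or in a cluster chosen at that node. Let $\psi(v)$ be the entry $v$ in the first case, and one such cluster in the second. Every vertex of $G^*$ is at distance at most one from the image of $\psi$. Entries have diameter at most $D$ in $G$, so
\[
\dist_G(u,v)\le(D+1)\bigl(\dist_{G^*}(\psi(u),\psi(v))+1\bigr).
\]

Finally, let $uv$ be an edge of $G$, where $v$ first appears at the same node as $u$ or below it. A cluster leaves the lists only when the current set $C$ does not see it. So, if $\psi(u)$ is a cluster, it stays in the lists until $v$ appears, and it is equal or adjacent to $\psi(v)$. If $u$ lies in a set $Y$, then either $v\in Y$, or $v$ lies in a component $K$ and the same argument applies to the cluster chosen for $u$ at the child for $K$. In all cases $\dist_{G^*}(\psi(u),\psi(v))\le2$. Hence $\psi$ is a quasi-isometry with constants that depend only on $k$ and $t$.
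\end{proof}

\section{Open questions}\label{sec:open}

The graph $X_k$ becomes planar after deleting one vertex, so $K_{4,4}$ is not an induced minor of it. Our theorems therefore do not describe all $K_{t,t}$-free graphs for $t\ge4$. Lemma~\ref{l:cyl} still applies to them, but surfaces and vortices have to replace the planar torsos.

\begin{conjecture}
Theorem~\ref{th:qi} holds for $K_{t,t}$-free graphs without the assumption that they are $X_k$-free.
\end{conjecture}

In the other direction, $K_{t,t}$-freeness is used only in~\eqref{eq:nu}, and we expect Theorem~\ref{th:global} to hold for all $X_k$-free graphs. We also do not know whether the balls in Theorems~\ref{th:local} and~\ref{th:global} can be taken to have radius one.

The complexity of detecting $K_{3,3}$ as an induced minor was asked in~\cite{source}. Our decomposition does not settle it, since a model may meet a ball in many vertices. It would be interesting to know whether this can be avoided for a suitably chosen smallest model.

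\end{document}
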